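\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Res}{\operatornamewithlimits{Res}}
\DeclareMathOperator{\KTp}{KTp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[K-theoretic Thom polynomials of contact singularities]{Finiteness, stability and alternating signs for K-theoretic Thom polynomials of all contact singularities}
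\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rim\'anyi and Szenes expanded the K-theoretic Thom polynomial of the $\A_2$ singularity in Grothendieck polynomials and found that the expansion is finite, stable and alternating in sign. We prove these three properties for every contact singularity, including classes with moduli and classes of negative relative dimension.

We give a determinantal formula for the coefficients, and a bound on the partitions that occur which is attained by all Morin singularities. We also show that the sign rule fails if the K-theoretic fundamental class is replaced by the class of the structure sheaf.
\end{abstract}

\maketitle

\section{Introduction}

The Thom polynomial of a singularity is the equivariant fundamental class of a subvariety of a jet space. For contact singularities, three facts govern its Schur expansion. It depends only on the relative dimension $l$ of the map. The expansions for different $l$ come from a single series \cite{FR}. Its coefficients are nonnegative \cite{PW}. In K-theory, Grothendieck polynomials replace Schur polynomials and alternating signs replace positivity. Since the classes are no longer homogeneous, finiteness of the expansion becomes a further question.

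Rim\'anyi and Szenes \cite{RS} established this picture for the algebra $\A_2=\C[u]/(u^3)$. For $\A_3$ they wrote down a residue formula and a formal series, and left open how to resum the series and how to straighten it into a sum over partitions. In this paper we solve both problems, and prove the sign rule, for all contact singularities.

\subsection{Contact singularities}
Let $E=\C^a$, $F=\C^b$ and $l=b-a$. Let $\m=\bigoplus_{i=1}^N\Sym^iE^*$ be the maximal ideal of the algebra of $N$-jets of functions on $E$. Then $J=J^N(\C^a,\C^b)=\m\otimes F$ is the space of $N$-jets of maps. The \emph{local algebra} of $g\in J$ is the quotient of $\C\oplus\m$ by the ideal generated by the components of $g$.

\begin{definition}
Let $\mu\ge1$. A \emph{family} $\cQ$ is an irreducible, locally closed, $\GL_\mu$-invariant set of commutative associative nilpotent multiplications on $\n=\C^\mu$, on which the numbers $\dim\n^s$ are constant. We regard its members as local algebras $Q=\C\oplus\n$.

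The family \emph{occurs} in $J$ if its general member is the local algebra of a jet in $J$. In this case we call $l$ \emph{admissible}, and we let $\eta\subset J$ be the closure of the set of jets whose local algebra belongs to $\cQ$.
\end{definition}

The basic example is the isomorphism class of one algebra, such as the Morin algebra $\A_d=\C[u]/(u^{d+1})$. More generally, every irreducible contact-invariant subvariety $\eta\subsetneq J$ comes from a family (\S\ref{sec:tables}). We do not assume $l\ge0$.

We use the K-theoretic fundamental class of \cite[\S5]{RS}. If $\rho:Y\to\eta$ is any equivariant resolution, then
\[
\KTp_\cQ^{a\to b}=\sum_i(-1)^i[R^i\rho_*\cO_Y]\in K_{\GL(E)\times\GL(F)}(J)=\Z[\alpha_1^{\pm1},\dots,\alpha_a^{\pm1},\beta_1^{\pm1},\dots,\beta_b^{\pm1}]^{S_a\times S_b},
\]
where $\alpha_i$ and $\beta_j$ are the torus characters of $E$ and $F$. For an integer sequence $I$, we write $G_I$ for the double stable Grothendieck polynomial $G_I(\alpha_1^{-1},\dots,\alpha_a^{-1};\beta_1^{-1},\dots,\beta_b^{-1})$.

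\subsection{The minimal and the stable expansion}
For a general member of $\cQ$ and a general $u\in\n$, put
\[
e=\dim\n/\n^2,\qquad w=\sum_{k\ge1}\dim u^kQ\le\binom{\mu+1}2 .
\]
The codimension of $\eta$ has the form $\mu l+\gamma$, with $\gamma$ depending only on $\cQ$ (Proposition \ref{prop:model}). For $\nu\in\Z^\mu$, let $|\nu|$ be the sum of the entries. Let $\nu+l$ be obtained by adding $l$ to each entry, and $\nu^+$ by replacing the negative entries with $0$. We call $\nu$ \emph{dominant} if it is weakly decreasing.

\begin{theorem}\label{thm:main}
Let $\cQ$ be a family and let $l$ be admissible. There are integers $c_\lambda(l)$, indexed by partitions and depending only on $\cQ$ and $l$, such that
\begin{equation}\label{eq:minimal}
\KTp_\cQ^{a\to a+l}=\sum_\lambda c_\lambda(l)\,G_\lambda
\end{equation}
whenever $\cQ$ occurs in $J^N(\C^a,\C^{a+l})$. They have the following properties.
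\begin{enumerate}
\item \emph{(Finiteness.)} If $c_\lambda(l)\ne0$, then $\lambda$ has at most $\mu$ parts and $\lambda_1\le(l+e)w$.
\item \emph{(Alternating signs.)} $(-1)^{|\lambda|-\codim\eta}\,c_\lambda(l)\ge0$.
\item \emph{($l$-stability.)} There are integers $d_\nu$, indexed by dominant $\nu\in\Z^\mu$ and independent of $l$, such that $(-1)^{|\nu|-\gamma}d_\nu\ge0$ and
\begin{equation}\label{eq:sweep}
c_\lambda(l)=\sum_{\nu:\ (\nu+l)^+=\lambda}d_\nu .
\end{equation}
This sum has finitely many nonzero terms.
\end{enumerate}
\end{theorem}

For $\A_d$ the bound in (1) reads $\lambda_1\le(l+1)\binom{d+1}2$, and it is attained for all $d$ and all $l\ge0$. For $\A_2$, formula \eqref{eq:sweep} is the sweeping procedure of \cite{RS}.

\subsection{The coefficients}
Put $m_s=\dim\n/\n^{s+1}$, and define $\kappa\in\Z^\mu$ by $\kappa_j=m_s$ for $m_{s-1}<j\le m_s$. For example, $\kappa=(1,2,\dots,d)$ for $\A_d$. In \S\ref{sec:tables} we attach to $\cQ$ a rational function $R(z_1,\dots,z_\mu)$, the character of its variety of multiplication tables. Throughout the paper $x_i=1-z_i$. Let
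\[
R=\sum_{K\in\Z^\mu}r_K\,x^K
\]
be the Laurent expansion in the region $|x_1|\ll\dots\ll|x_\mu|\ll1$, and let $\CT$ denote the constant term of such an expansion.

\begin{theorem}\label{thm:series}
In the setting of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item $\KTp_\cQ^{a\to a+l}=\sum_Kr_K\,G_{K+\kappa+l}$. The series converges absolutely when all $\alpha_i$ are close to $1$.
\item This expansion alternates as well: $(-1)^{|K+\kappa|-\gamma}\,r_K\ge0$.
\item Put $\Omega=R\prod_ix_i^{\kappa_i-i}z_i^{\,i}$. For $\lambda=(\lambda_1,\dots,\lambda_\mu)$, let $\epsilon_j=1$ if $\lambda_j=0$, and $\epsilon_j=0$ otherwise. Then
\[
d_\nu=\CT\Big(\Omega\,\det\big(x_i^{\,j-\nu_j}z_i^{-j}\big)_{i,j=1}^\mu\Big),\qquad
c_\lambda(l)=\CT\Big(\Omega\,\det\big(x_i^{\,j+l-\lambda_j}z_i^{-j-\epsilon_j}\big)_{i,j=1}^\mu\Big).
\]
\end{enumerate}
\end{theorem}

For $\A_3$, the series in (1) is the one proposed in \cite[\S10]{RS}, and (3) carries out its resummation and straightening. For instance,
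\begin{equation}\label{eq:A3}
\begin{split}
\KTp_{\A_3}^{a\to a}={}&(G_{111}+5G_{21}+6G_3)-(5G_{211}+4G_{22}+16G_{31}+9G_4)\\
&+(4G_{221}+10G_{311}+10G_{32}+19G_{41}+5G_5)\\
&-(10G_{321}+10G_{411}+10G_{42}+10G_{51}+G_6)\\
&+(10G_{421}+5G_{511}+5G_{52}+2G_{61})-(5G_{521}+G_{611}+G_{62})+G_{621}.
\end{split}
\end{equation}

\subsection{Earlier work}
The closest result is that of \cite{RS}, which treats $\A_2$ and the classes $\Sigma^r$. Further individual expansions are tabulated in \cite{TPP}. We know of no earlier general theorem on finiteness or signs.

Several of our tools come from the cohomological theory. The resolution of $\eta$ by a vector bundle over a space of ideals follows Feh\'er and Rim\'anyi \cite{FR}. The variety of multiplication tables and the tower of projective bundles in \S\ref{sec:model} are due to B\'erczi and Szenes \cite{BS} and to Kazarian \cite{Ka}, and Theorem \ref{thm:residue} is a K-theoretic form of their residue formulas. The proof of Theorem \ref{thm:main}(2) combines the passage to a Grassmannian used by Pragacz and Weber \cite{PW} with Brion's positivity theorem \cite{Br}. The proof of Theorem \ref{thm:series}(2) adapts Brion's argument for projective space to a toric tower.

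\section{Properties of Grothendieck polynomials}\label{sec:groth}

\subsection{Known facts}
Write $\Res_{z=0,\infty}$ for the sum of the residues at $0$ and at $\infty$. In an iterated residue, $z_\mu$ is treated first and $z_1$ last. Put
\[
\Phi=\prod_{i>j}\Big(1-\frac{z_i}{z_j}\Big)\prod_{k=1}^\mu\frac{\prod_{j=1}^b(1-z_k/\beta_j)}{\prod_{i=1}^a(1-z_k/\alpha_i)}\,\frac{dz_k}{z_k}.
\]
By \cite[\S4]{RS}, for every $I\in\Z^\mu$ we have
\begin{equation}\label{eq:G}
G_I=\Res_{z_1=0,\infty}\cdots\Res_{z_\mu=0,\infty}\ \prod_{j=1}^\mu x_j^{I_j-j-l}\cdot\Phi .
\end{equation}
These polynomials satisfy Buch's straightening laws (\cite{B2}; see also \cite{RS,AR}):
\begin{align}
G_{I,p,q,I'}&=\sum_{k=p+1}^qG_{I,q,k,I'}-\sum_{k=p+1}^{q-1}G_{I,q-1,k,I'}&&(p<q),\label{eq:law1}\\
G_{I,p}&=G_I&&(p\le0).\label{eq:law2}
\end{align}
In particular, $G_\nu=G_{\nu^+}$ for dominant $\nu$. For a partition $\lambda$, the polynomial $G_\lambda$ vanishes to order at least $|\lambda|$ at $\alpha=\beta=1$.

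Now set all $\beta_j=1$ and $y_i=1-\alpha_i$. Then $G_\lambda=0$ if $\lambda$ has more than $a$ parts, and otherwise
\[
G_\lambda=\det\big(y_i^{\lambda_j+a-j}(1-y_i)^{j-1}\big)_{i,j=1}^a\Big/\prod_{i<j}(y_i-y_j)
\]
by \cite[\S3]{RS}. We use three facts about this specialization.
\begin{itemize}
\item[(G1)] The lowest term of $G_\lambda$ is the Schur polynomial $s_\lambda(y)$. The $G_\lambda$ with at most $a$ parts and $\lambda_1\le W$ form a basis of the symmetric polynomials of degree at most $W$ in each variable.
\item[(G2)] The polynomial $(-1)^{|\lambda|}G_\lambda$ has nonnegative coefficients in the variables $-y_i$.
\item[(G3)] Let the $\alpha_i$ be the K-theoretic Chern roots of the tautological subbundle $S$ on $\Gr(a,\C^n)$, and let $\lambda$ fit in the $a\times(n-a)$ rectangle. Then $G_\lambda$ is the class of the structure sheaf of the Schubert variety indexed by $\lambda$, which has codimension $|\lambda|$.
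\end{itemize}
Fact (G1) holds because, by the determinant, $G_\lambda-s_\lambda$ is a combination of $s_{\lambda'}$ with $|\lambda'|>|\lambda|$ and $\lambda'_1\le\lambda_1$. For (G2) and (G3) see \cite{B1}.

\subsection{Straightening in closed form}
For $I\in\Z^\mu$ and dominant $\nu\in\Z^\mu$, define
\[
s(I,\nu)=\CT\Big(\prod_ix_i^{I_i-i}z_i^{\,i}\cdot\det\big(x_i^{\,j-\nu_j}z_i^{-j}\big)\Big)
=\det\Big([x^{\nu_j-I_i+i-j}]\,(1-x)^{i-j}\Big)_{i,j=1}^\mu .
\]
Determinants of this type also appear in the theory of dual Grothendieck polynomials \cite{LN}. Clearly $s(I+l,\nu+l)=s(I,\nu)$. By the \emph{partial sums} of $I$ we mean the numbers $I_1+\dots+I_k$ for $1\le k\le\mu$.

\begin{lemma}\label{lem:straight}
We have $G_I=\sum_\nu s(I,\nu)G_\nu$, a finite sum over dominant $\nu$. If $s(I,\nu)\neq0$, then each partial sum of $\nu$ is at least the corresponding partial sum of $I$.
\end{lemma}

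\begin{proof}
An application of \eqref{eq:law1} keeps the entries between $\min I$ and $\max I$, increases the sequence lexicographically, and decreases no partial sum. So repeated application ends with a finite combination of dominant sequences. It suffices to show that $s(\cdot,\nu)$ satisfies \eqref{eq:law1}, and that $s(I,\nu)=\delta_{I\nu}$ for dominant $I$.

The determinant is an alternating multilinear function of the series $x^{I_i-i}(1-x)^i$. Let $p,q$ stand in positions $i,i+1$, and put $f_k=x^{k-i}(1-x)^i$. The two series in these positions are $f_p$ and $f_{q-1}-f_q$. The right side of \eqref{eq:law1} telescopes to
\[
f_q\wedge(f_p-f_q)-f_{q-1}\wedge(f_p-f_{q-1})=f_p\wedge(f_{q-1}-f_q),
\]
which is the left side.

Now let $I$ be dominant. The $(i,i)$ entry of the matrix is $\delta_{I_i\nu_i}$. A nonzero $(i,j)$ entry forces $\nu_j>I_i$ if $i<j$, and $\nu_j\le I_i$ if $i>j$. Suppose a permutation $\sigma\ne1$ contributes, and let $i$ be the least index it moves. Then $j=\sigma(i)$ and $i'=\sigma^{-1}(i)$ both exceed $i$. Hence $\nu_i\ge\nu_j>I_i\ge I_{i'}\ge\nu_i$, a contradiction.
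\end{proof}

\section{Contact singularities and their models}\label{sec:model}

\subsection{Multiplication tables}\label{sec:tables}
Let $\eta\subsetneq J$ be closed, irreducible and contact-invariant, so that membership in $\eta$ depends only on the isomorphism class of the local algebra. On a dense open subset of $\eta$ the numbers $\dim\n^s$ are constant. The pairs consisting of a jet in this subset and a basis of its $\n$ form an irreducible variety. Its image in the space of multiplications contains a $\GL_\mu$-invariant dense open subset $\cQ$ of its closure, and $\cQ$ is a family that gives back $\eta$. So Theorem \ref{thm:main} covers all such $\eta$.

Appending a zero component to a jet does not change its local algebra. Neither does appending a new variable as a new component. Hence, if $l$ is admissible, so is $l+1$, and $a$ can be taken as large as we wish. Also $l+e\ge0$, since the linear part of a jet with local algebra in $\cQ$ has rank $a-e$.

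Let $D=\C^\mu$, with its standard flag $D_1\subset\dots\subset D_\mu$. Let $T\subset B\subset P$ be the diagonal torus of $\GL(D)$, the stabilizer of this flag, and the stabilizer of the partial flag $(D_{m_s})_s$. Then $\dim P=|\kappa|$. Denote by $z_k$ the character of $D_k/D_{k-1}$.

A map $\delta:D\to\Sym^2D$ dualizes to a commutative multiplication on $D^*$, and we call this algebra $\n_\delta$. Let $X^\circ$ be the set of $\delta$ such that $\n_\delta\in\cQ$ and $\n_\delta^{s+1}=D_{m_s}^\perp$ for all $s$. Let $X$ be its closure. Since $\cQ=\GL(D)\times_PX^\circ$ and $P$ is connected, $X$ is irreducible and $P$-invariant. The inclusions $\n\cdot\n^s\subset\n^{s+1}$ give $\delta(D_{m_s})\subset\Sym^2D_{m_{s-1}}$. Therefore $X$ lies in the $B$-module
\[
C=\{\delta:\ \delta(D_k)\subset\Sym^2D_{k-1}\text{ for all }k\}.
\]
The coordinate functions on $C$ have characters $z_k/(z_iz_j)$ with $i\le j<k$.

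Fix a $P$-equivariant resolution $\pi:\widetilde X\to X$ obtained by blowing up invariant centers \cite[Ch.~3]{Ko}. Let $\Theta(z)$ be the class of $R\pi_*\cO_{\widetilde X}$ in $K_B(C)=\Z[z_1^{\pm1},\dots,z_\mu^{\pm1}]$.

\begin{definition}
We set
\[
R(z)=\frac{\Theta(z)}{\prod_{i\le j<k}\big(1-z_k/(z_iz_j)\big)},\qquad\gamma=|\kappa|-\dim X .
\]
\end{definition}

Neither $R$ nor $\gamma$ depends on $N$, $a$ or $b$.

\subsection{The model}
Assume that $\cQ$ occurs in $J$. Let
\[
U=\{(\delta,\varphi)\in C\times\Hom(D,E):\ (\varphi,\delta):D\to E\oplus\Sym^2D\text{ is injective}\}.
\]
Let $U_X$ be the part of $U$ lying over $X$, and let $\widetilde U=U_X\times_X\widetilde X$.

For $\delta\in X$, the algebra $\n_\delta$ is associative and $\n_\delta^{N+1}=0$, as these conditions are closed. So $\varphi^*:E^*\to\n_\delta$ extends to a homomorphism $\m\to\n_\delta$. It is surjective exactly when $E^*$ spans $\n_\delta/\n_\delta^2$, that is, when $(\delta,\varphi)\in U$. The resulting surjection $\m\to D^*$ determines $\delta$ and $\varphi$.

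This identifies $U_X$ with a closed $P$-invariant subvariety of the variety of linear surjections $\m\to D^*$. Thus $U_X/P$ is a closed subvariety of a partial flag variety of $\m$, and $H=\widetilde U/P$ is a smooth projective resolution of it. On $H$ there is a $\GL(E)$-equivariant exact sequence of vector bundles
\[
0\to\cI\to\m\otimes\cO_H\to\cD^*\to0,
\]
where $\cD$ is associated with $D$ and the fibers of $\cI$ are ideals. Let $Y\subset H\times J$ be the total space of $\cI\otimes F$, and let $\rho:Y\to J$ be the projection.

\begin{proposition}\label{prop:model}
The map $\rho$ is a resolution of $\eta$. We have $\codim\eta=\mu b-\dim H=\mu l+\gamma$, and
\begin{equation}\label{eq:chi}
\KTp_\cQ^{a\to b}=\sum_i(-1)^i\chi\big(H,\Lambda^i(\cD\otimes F^*)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $Y^\circ\subset Y$ be the invariant open set defined by three conditions: $\delta\in X^\circ$, the map $\pi$ is an isomorphism near $\delta$, and the components of the jet $g$ generate the corresponding ideal. It is nonempty because $\cQ$ occurs in $J$.

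On $Y^\circ$ the jet determines the ideal, and the ideal determines the partial flag, which is the filtration by powers. So $\rho$ is injective on $Y^\circ$, and $\rho(Y^\circ)\subset\eta$. Conversely, every jet with local algebra in $\cQ$ lies in the closed set $\rho(Y)$. Hence $\rho$ maps the smooth irreducible variety $Y$ properly and birationally onto $\eta$.

We have $\dim H=\dim X+\mu a-|\kappa|$. The variety $Y$ is the zero scheme of a regular section of $\cD^*\otimes F$ on $H\times J$. This gives the codimension, and the Koszul resolution gives \eqref{eq:chi}.
\end{proof}

\subsection{Residue formula for $\KTp_\cQ$}
Let $p:\PP(W)\to Z$ be a bundle of lines, with tautological subbundle $L$, and let $\omega_i$ be the K-theoretic Chern roots of $W$. For a Laurent polynomial $f$, the standard formula for the cohomology of the powers of $L$ reads
\begin{equation}\label{eq:push}
p_!f(L)=\Res_{z=0,\infty}\frac{f(z)}{\prod_i(1-z/\omega_i)}\,\frac{dz}z ,
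\end{equation}
cf.\ \cite[\S6]{RS}. In particular, $p_!\big((1-L)^{\operatorname{rk}W-1}\big)=1$.

\begin{theorem}\label{thm:residue}
We have
\[
\KTp_\cQ^{a\to b}=\Res_{z_1=0,\infty}\cdots\Res_{z_\mu=0,\infty}\ R(z)\prod_{j=1}^\mu x_j^{\kappa_j-j}\cdot\Phi .
\]
\end{theorem}

\begin{proof}
Write $\cD_k$ and $L_k$ for the bundles associated with $D_k$ and $D_k/D_{k-1}$. The map $\widetilde U/B\to H$ is a tower of projective bundles, whose $j$th step chooses the line $L_j$ in the bundle $\cD_{\kappa_j}/\cD_{j-1}$ of rank $\kappa_j-j+1$. So $\prod_j(1-L_j)^{\kappa_j-j}$ pushes forward to $1$ on $H$. By \eqref{eq:chi}, the class $\KTp_\cQ^{a\to b}$ is the Euler characteristic on $\widetilde U/B$ of
\[
\xi=\prod_{k=1}^\mu\Big((1-L_k)^{\kappa_k-k}\prod_{j=1}^b(1-L_k/\beta_j)\Big).
\]

The quotient $M=U/B$ is also a tower of projective bundles. Indeed, once $\cD_{k-1}$ has been embedded in $E\oplus\Sym^2\cD_{k-2}$, an extension of the embedding to $\cD_k$ amounts to a line $L_k$ in
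\[
W_k=(E\oplus\Sym^2\cD_{k-1})/\cD_{k-1}.
\]
The projection $U\to C$ is flat, so the structure sheaf of $\widetilde U/B$ pushes forward to the class $\Theta(L_1,\dots,L_\mu)$ on $M$. Hence $\KTp_\cQ^{a\to b}=\chi(M,\Theta\,\xi)$.

Apply \eqref{eq:push} for $k=\mu,\dots,1$. The bundle $W_k$ contributes the factor
\[
\frac{\prod_{j<k}(1-z_k/z_j)}{\prod_i(1-z_k/\alpha_i)\prod_{i\le j<k}\big(1-z_k/(z_iz_j)\big)},
\]
and each residue leaves a Laurent polynomial in the remaining variables. Collecting the factors gives the formula.
\end{proof}

\section{$\KTp_\cQ$ in terms of Grothendieck polynomials: the stable expansions}\label{sec:stable}

For $i\le j<k$ we have
\begin{equation}\label{eq:geom}
\frac1{1-z_k/(z_iz_j)}=\frac{z_iz_j}{x_k}\sum_{n\ge0}\Big(\frac{x_i+x_j-x_ix_j}{x_k}\Big)^n .
\end{equation}
The exponent of every monomial on the right has partial sums at least $-1$, and $\Theta$ is a power series in the $x_i$. Therefore the $r_K$ are integers, and
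\begin{equation}\label{eq:support}
r_K\ne0\quad\Longrightarrow\quad\text{all partial sums of $K$ are at least }-\dim C .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:series}(1)]
Put $\varepsilon_k=4^{k-\mu-1}$, and assume $|1-\alpha_i|\le\varepsilon_1/2$ for all $i$. Suppose that $|x_j|=\varepsilon_j$ for $j<k$. Then the circle $|x_k|=\varepsilon_k$ encloses the points $z_k=1$, $z_k=\alpha_i$ and $z_k=z_iz_j$ for $i\le j<k$, and it does not enclose $z_k=0$.

By the residue theorem, in both \eqref{eq:G} and Theorem \ref{thm:residue} we may replace $\Res_{z_k=0,\infty}$ with $-\frac1{2\pi\sqrt{-1}}\oint_{|x_k|=\varepsilon_k}$. On the product of these circles the series \eqref{eq:geom} converge absolutely and uniformly, and so does the expansion of $R$. Integrating term by term and using \eqref{eq:G}, we see that $x^K$ contributes $G_{K+\kappa+l}$. The convergence is absolute, and locally uniform in $\alpha$ and $\beta$.
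\end{proof}

For dominant $\nu$, \emph{define}
\begin{equation}\label{eq:defd}
d_\nu=\sum_Kr_K\,s(K+\kappa,\nu),
\end{equation}
and define $c_\lambda(l)$ by \eqref{eq:sweep}. In particular, $c_\lambda(l)=0$ if $\lambda$ has more than $\mu$ parts.

Both sums are finite. Indeed, fix $\lambda$, and suppose $(\nu+l)^+=\lambda$ and $r_K\,s(K+\kappa,\nu)\ne0$. By \eqref{eq:support} and Lemma \ref{lem:straight}, the partial sums of $K$ and of $\nu$ are bounded above and below. This leaves finitely many pairs $(K,\nu)$.

\begin{proposition}\label{prop:formal}
Identity \eqref{eq:minimal} holds as an identity of power series at $\alpha=\beta=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:straight} and \eqref{eq:law2},
\[
G_{K+\kappa+l}=\sum_\nu s(K+\kappa,\nu)\,G_{(\nu+l)^+}.
\]
Only finitely many nonzero terms $r_K\,s(K+\kappa,\nu)\,G_{(\nu+l)^+}$ have $|(\nu+l)^+|$ below a given bound. So only finitely many of them affect a given Taylor coefficient. The series in Theorem \ref{thm:series}(1) converges locally uniformly, so its Taylor coefficients may be computed term by term. Grouping the terms by $(\nu+l)^+$ gives \eqref{eq:minimal}.
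\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(3)]
The formula for $d_\nu$ is a restatement of \eqref{eq:defd}. To obtain $c_\lambda(l)$, we keep $\nu_j=\lambda_j-l$ for the nonzero parts of $\lambda$. We sum over the remaining entries $\nu_j=-n_j$, subject to the condition that the $n_j$ are weakly increasing and at least $l$.

Put $u_j(n)=x^{n+j}z^{-j-1}$, where $z=1-x$. The $j$th column of the determinant is given by the function $v_j(n_j)$, where
\[
v_j(n)=x^{n+j}z^{-j}=u_j(n)-u_j(n+1).
\]
Note that $v_{j+1}(n)=u_j(n+1)$, so $u_{j+1}(n)=u_{j+1}(n+1)+u_j(n+1)$. Let $V_j(n)=u_j(n)\wedge\dots\wedge u_\mu(n)$. Successive column operations give $u_j(n+1)\wedge V_{j+1}(n)=V_j(n+1)$, and hence
\[
v_j(n)\wedge V_{j+1}(n)=V_j(n)-V_j(n+1).
\]
By descending induction on $j$,
\[
\sum_{n\le n_j\le\dots\le n_\mu}v_j(n_j)\wedge\dots\wedge v_\mu(n_\mu)=V_j(n).
\]
These sums commute with taking the constant term against $\Omega$, because the total degrees of the monomials of $\Omega$ are bounded below. Taking $n=l$ gives the stated formula.
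\end{proof}

\section{$\KTp_\cQ$ in terms of Grothendieck polynomials: the minimal expansion}\label{sec:finite}

It remains to show that the sum in Proposition \ref{prop:formal} is finite. In this section, the \emph{degree} of a torus character is its exponent of $\alpha_1$.

\begin{proposition}\label{prop:degree}
Every monomial of $\KTp_\cQ^{a\to b}$ has degree between $0$ and $(l+e)w$.
\end{proposition}

\begin{proof}
\emph{The lower bound.} Compute \eqref{eq:chi} by localization at the fixed components of the maximal torus of $\GL(E)$. Since $\cD\subset\m^*\otimes\cO_H$, the characters of $\cD$ have nonnegative degree. Each normal direction contributes a factor $(1-\tau\exp(-h))^{-1}$, where $\tau$ is a nontrivial character and $h$ is a nilpotent class. Such a factor stays bounded as $\alpha_1\to0$, with the other variables fixed and general. So the Laurent polynomial $\KTp_\cQ^{a\to b}$ stays bounded, and it has no monomial of negative degree.

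\emph{The upper bound.} Let $n$ be the largest degree of a monomial of $\KTp_\cQ^{a\to b}$. Let $\tau$ run over the characters of the coordinate functions on $J$. Their degrees are nonnegative; let $\Delta$ be the sum of these degrees. The Grauert--Riemenschneider theorem \cite[\S4.3]{La} gives $R^i\rho_*\omega_Y=0$ for $i>0$. By Grothendieck duality, the character of $H^0(Y,\omega_Y)$ is therefore
\[
(-1)^{\codim\eta}\,\KTp_\cQ^{a\to b}(\alpha^{-1},\beta^{-1})\prod_\tau\frac\tau{1-\tau},
\]
expanded in powers of the $\beta_j^{-1}$. Its lowest degree is $\Delta-n$. So $\omega_Y$ has a nonzero homogeneous section $\sigma$ of degree $\Delta-n$.

Write $E=\C^e\oplus\C^{a-e}$, with the first coordinate in $\C^e$. Let $H'$ be the variety constructed like $H$, from the same $\widetilde X$ but with $\C^e$ in place of $E$. Consider the open subset of $H$ on which $(\varphi,\delta)$ remains injective when $\varphi$ is projected to $\C^e$. This subset is the total space of the bundle $\Hom(\cD,\C^{a-e})$ over $H'$.

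Let $\C^*$ act by scaling the first coordinate. Since $H'$ is smooth and projective, it has a fixed point $p$ at which all cotangent weights have nonnegative degree: take $p$ in the appropriate extremal component of the Bia\l ynicki-Birula decomposition \cite{BB}. Regard $p$ as a point of $Y$ by means of the zero sections. Then
\[
T_p^*Y=T_p^*H'\ \oplus\ \cD_p^{\oplus(a-e)}\ \oplus\ (\m^*/\cD_p)\otimes F^* .
\]
All weights here have nonnegative degree. If $w_p$ is the degree of $\det\cD_p$, their sum is at least $(a-e)w_p+\Delta-bw_p$. Expanding $\sigma$ in homogeneous local coordinates at $p$ shows that the degree of $\sigma$ is at least this sum. Hence $n\le(l+e)w_p$.

Finally, let $u\in E^*$ be the first coordinate function. The algebra $Q_p=\C\oplus\cD_p^*$ is graded by the exponent of $u$, and its part with exponent at least $k$ is $u^kQ_p$. So $w_p=\sum_{k\ge1}\dim u^kQ_p$. Ranks can only drop under specialization in the irreducible variety $X\times D^*$, so $w_p\le w$. Since $l+e\ge0$, we obtain $n\le(l+e)w$.
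\end{proof}

\begin{proof}[Proof of \eqref{eq:minimal} and Theorem \ref{thm:main}(1)]
Choose $a\ge\mu$ such that $\cQ$ occurs, and set all $\beta_j=1$. By Proposition \ref{prop:degree} and (G1), the class $\KTp_\cQ^{a\to a+l}$ is a finite combination of $G_\lambda$ with at most $a$ parts and $\lambda_1\le(l+e)w$.

The lowest terms of the $G_\lambda$ with at most $a$ parts are linearly independent. So this combination coincides with the expansion in Proposition \ref{prop:formal}, which proves (1). As the $c_\lambda(l)$ do not depend on $N$ or $a$, Proposition \ref{prop:formal} is now an identity of Laurent polynomials in every case where $\cQ$ occurs.
\end{proof}

\section{Alternating signs}\label{sec:signs}

\subsection{The minimal expansion}
We use Brion's theorem in its version for resolutions. It is stated in the introduction of \cite{Br}, after Theorem 1; see also \cite[Theorem 8.17]{BCMP}.

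\begin{theorem}[Brion]\label{thm:brion}
Let $Z$ be a resolution of a closed irreducible subvariety of codimension $c$ in a complex Grassmannian. Expand the K-theoretic push-forward of $[\cO_Z]$ in the structure sheaves of Schubert varieties. Then the coefficient of a Schubert variety of codimension $k$ is zero or has sign $(-1)^{k-c}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Choose $a\ge\mu$ such that $\cQ$ occurs, and choose $n>a+(l+e)w$. Let $S$ be the tautological subbundle on $\Gr=\Gr(a,\C^n)$. Form the bundles $H(S)$, $Y(S)$, $Y^\circ(S)$ and $J(S)$ over $\Gr$ associated with the frame bundle of $S$, keeping $F$ trivial.

The vector bundle $J(S)=\bigoplus_{i=1}^N\Sym^iS^*\otimes F$ is generated by the space of sections $\Gamma=J^N(\C^n,\C^b)$. Hence $\Gamma$ also generates the quotient bundle $\cD^*\otimes F$ on $H(S)$. Let $\mathcal Z\subset H(S)\times\Gamma$ be the kernel of the evaluation map to $\cD^*\otimes F$. It is a vector bundle over $H(S)$, so it is smooth and irreducible, and it surjects onto $Y(S)$. The preimage $\mathcal Z^\circ$ of $Y^\circ(S)$ is therefore open and dense in $\mathcal Z$.

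For general $s\in\Gamma$, let $Z_s\subset H(S)$ be the fiber of $\mathcal Z$ over $s$. By generic smoothness, $Z_s$ is empty or smooth of pure codimension $\mu b$. By a dimension count, each of its components meets $\mathcal Z^\circ$. The projection $Z_s\to\Gr$ is injective on $Z_s\cap\mathcal Z^\circ$, because $\rho$ is injective on $Y^\circ$. So each component of $Z_s$ is a resolution of a subvariety of $\Gr$ of codimension $\mu b-\dim H=\codim\eta$.

The scheme $Z_s$ is cut out by a regular section of $\cD^*\otimes F$. By the Koszul resolution and \eqref{eq:chi}, the push-forward of $[\cO_{Z_s}]$ to $\Gr$ is $\KTp_\cQ^{a\to b}$ evaluated on $S$ and the trivial bundle. By \eqref{eq:minimal}, part (1) and (G3), its Schubert coefficients are the numbers $c_\lambda(l)$. Now apply Theorem \ref{thm:brion} to each component of $Z_s$ and add.
\end{proof}

\subsection{The stable expansions}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
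Only the sign of $d_\nu$ remains. Choose an admissible $l$ with $\nu_\mu+l>0$. For $\lambda=\nu+l$ the sum \eqref{eq:sweep} has a single term, so $d_\nu=c_\lambda(l)$. Since $|\lambda|-\codim\eta=|\nu|-\gamma$, the claim follows from part (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}(2)]
We must show that $(-1)^{|K|+\dim X}r_K\ge0$. Choose integers $a_k\ge1$ and $b_k\ge0$ with $a_k-b_k=K_k+1$. Let $M'$ be the tower of projective bundles whose $k$th step chooses a line
\[
L_k\subset\cO^{\oplus a_k}\oplus\bigoplus_{i\le j<k}L_i\otimes L_j .
\]
Thus $M'=U'/T$, where $U'$ is an open subset of $C\times\prod_k\Hom(D_k/D_{k-1},\C^{a_k})$. Put $\widetilde M'=(U'\times_C\widetilde X)/T$. This is a smooth projective variety of dimension $\dim X+\sum_k(a_k-1)$, and it maps birationally onto its image in $M'$.

By induction on $k$, each $L_k^*$ is globally generated. The resulting map from $M'$ to a product of projective spaces is finite. Indeed, given a curve in $M'$, take the first step $k$ of the tower at which its image is not a point; then $L_k^*$ has positive degree on the curve. Hence $\mathcal L=\bigotimes_kL_k^*$ is ample on $M'$.

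Let $Z\subset\widetilde M'$ be the zero scheme of a general section of $\bigoplus_k(L_k^*)^{\oplus b_k}$. It is empty or smooth of pure dimension $\dim X+|K|$, and no component lies in the exceptional locus of $\widetilde M'\to M'$. So $\mathcal L$ is nef and big on each component of $Z$. The Kawamata--Viehweg theorem \cite[\S4.3]{La} gives $H^i(Z,\mathcal L^{-1})=0$ for $i<\dim Z$. Therefore
\[
(-1)^{|K|+\dim X}\chi(Z,\mathcal L^{-1})\ge0 .
\]

On the other hand, we can compute this Euler characteristic as in Theorem \ref{thm:residue}:
\[
\chi(Z,\mathcal L^{-1})=\chi\Big(M',\,\Theta\prod_kL_k(1-L_k)^{b_k}\Big)
=\Res_{z_1=0,\infty}\cdots\Res_{z_\mu=0,\infty}R(z)\prod_kx_k^{-K_k-1}\,dz_k .
\]
Passing to the contours of \S\ref{sec:stable} and using $dz_k=-dx_k$, we find that the right side is $r_K$.
\end{proof}

\section{Remarks on examples and on structure sheaves}\label{sec:remarks}

\subsection{Sharpness of the bounds}
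For $Q=\C[u_1,\dots,u_r]/(u_1,\dots,u_r)^2$ we have $X=\{0\}$, $R=1$ and $\kappa=(r,\dots,r)$. Theorem \ref{thm:series} gives the Giambelli--Thom--Porteous class $G_{(r+l)^r}$. Here $\mu=e=r$ and $w=1$, so both bounds of Theorem \ref{thm:main}(1) are attained.

For $\A_d$, take $a=1$ and $\beta=1$. Then $\eta$ is a linear subspace with class $\prod_{k=1}^d(1-\alpha^k)^{l+1}$. Only one-row partitions survive, and $G_k=(1-\alpha)^k$. So the one-row partition of size $(l+1)\binom{d+1}2$ has coefficient $\pm1$.

\subsection{Morin singularities}
For $\A_d$, the variety $X$ is the closure of a $B$-orbit of dimension $\binom d2$. It lies in the coordinate subspace of $C$ indexed by the triples with $i+j\le k$, and for $d\le3$ it fills this subspace. For $d=2$ we get $R=(1-z_2/z_1^2)^{-1}$, and our theorems reduce to those of \cite{RS}. For $d=3$ we get
\[
R=\frac1{(1-z_2/z_1^2)(1-z_3/z_1^2)(1-z_3/(z_1z_2))}.
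\]
Take $l=0$ in Theorem \ref{thm:series}(3) and expand the determinant along its third row. With $z=1-x$, the result is
\begin{align*}
c_k&=[x^{k-1}]\,(1-z^2)(1-z^3),&c_{k,1}&=[x^{k-1}]\,(z^2+z^3-2z^5),\\
c_{k,1,1}&=[x^{k-1}]\,z^5,&c_{k,2}=-c_{k,2,1}&=[x^{k-1}]\,(z^5+x)\quad(k\ge2),
\end{align*}
and all other coefficients vanish. This is \eqref{eq:A3}.

Our theorems require no knowledge of the singularities of $X$. To obtain numerical values, however, one needs $\Theta$, and we give no closed formula for it in general. The same difficulty is present in cohomology \cite{BS}.

\subsection{The class of the structure sheaf}
The other natural K-theoretic class of $\eta$ is $[\cO_\eta]$. It agrees with $\KTp$ when $\eta$ has rational singularities, but already the $\A_2$ loci can have worse singularities \cite{Kol}. Theorem \ref{thm:main} does not extend to this class.

\begin{proposition}
Let $Q=\C[u,v]/\big((u^2v^2)+(u,v)^5\big)$, let $a=2$ and $N\ge5$, and let $b\ge6$ be even. Then $[\cO_\eta]$ has no expansion $\sum c_\lambda G_\lambda$, finite or formal, with $(-1)^{|\lambda|-\codim\eta}c_\lambda\ge0$ for all $\lambda$.
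\end{proposition}

\begin{proof}
A jet has local algebra $Q$ exactly when its ideal is $(f^2)+\m^5$ for a nondegenerate quadratic form $f$. Since $b\ge5$, the variety $\eta$ consists of the jets that have no terms of order less than $4$ and whose quartic part lies in the cone
\[
Z=\{f^2\otimes\theta:\ f\in\Sym^2E^*,\ \theta\in F\}.
\]
This cone has dimension $b+2$. So, with $n=\dim J^4(\C^2,\C^b)$, we have $\codim\eta=n-b-2\equiv n\pmod 2$.

The projectivization of $Z$ is $\PP^2\times\PP^{b-1}$, embedded by a linear system of dimension $5b$ inside the $6b$-dimensional space $H^0(\cO(2,1))$. Hence the Hilbert series of $Z$ is
\[
h(s)=\sum_{k\ge0}\binom{2k+2}2\binom{k+b-1}{b-1}s^k-q(s),
\]
where $q$ is a nonconstant polynomial with nonnegative coefficients. The sum is a rational function that vanishes at infinity, because its coefficients are polynomial in $k$. So $h(s)\to-\infty$ as $s\to+\infty$.

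Set $\alpha_1=\alpha_2=t$ and $\beta=1$. Then $[\cO_\eta]$ is the product of $h(t^4)$ and $n$ factors of the form $1-t^k$ with $1\le k\le4$. Thus the polynomial $(-1)^{\codim\eta}[\cO_\eta]$ is negative for large $t$. By (G2), an alternating expansion would make all its coefficients in powers of $t-1$ nonnegative, which is a contradiction.
\end{proof}

\begin{thebibliography}{BCMP}

\bibitem[AR]{AR} J. Allman, R. Rim\'anyi, \emph{An iterated residue perspective on stable Grothendieck polynomials}, arXiv:1408.1911.

\bibitem[BS]{BS} G. B\'erczi, A. Szenes, \emph{Thom polynomials of Morin singularities}, Ann. of Math. 175 (2012), 567--629.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem[Br]{Br} M. Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002), 137--159; arXiv:math/0105254.

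\bibitem[B1]{B1} A. S. Buch, \emph{A Littlewood--Richardson rule for the K-theory of Grassmannians}, Acta Math. 189 (2002), 37--78.

\bibitem[B2]{B2} A. S. Buch, \emph{Grothendieck classes of quiver varieties}, Duke Math. J. 115 (2002), 75--103.

\bibitem[BCMP]{BCMP} A. S. Buch, P.-E. Chaput, L. C. Mihalcea, N. Perrin, \emph{Positivity of minuscule quantum K-theory}, arXiv:2205.08630.

\bibitem[FR]{FR} L. M. Feh\'er, R. Rim\'anyi, \emph{Thom series of contact singularities}, Ann. of Math. 176 (2012), 1381--1426.

\bibitem[Ka]{Ka} M. Kazarian, \emph{Non-associative Hilbert scheme and Thom polynomials}, unpublished manuscript.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on Resolution of Singularities}, Princeton University Press, 2007.

\bibitem[Kol]{Kol} N. Kolokolnikova, \emph{On the rationality of the singularities of the $A_2$-loci}, arXiv:1712.03558.

\bibitem[LN]{LN} A. Lascoux, H. Naruse, \emph{Finite sum Cauchy identity for dual Grothendieck polynomials}, Proc. Japan Acad. Ser. A 90 (2014), 87--91.

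\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[PW]{PW} P. Pragacz, A. Weber, \emph{Positivity of Schur function expansions of Thom polynomials}, Fund. Math. 195 (2007), 85--95.

\bibitem[RS]{RS} R. Rim\'anyi, A. Szenes, \emph{Residues, Grothendieck polynomials and K-theoretic Thom polynomials}, arXiv:1811.02055. Section numbers refer to the 2018 version.

\bibitem[TPP]{TPP} R. Rim\'anyi, \emph{Thom Polynomial Portal}, \texttt{https://tpp.web.unc.edu}.

\end{thebibliography}

\end{document}
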